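\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath, amsthm, amsfonts}
\usepackage[T1]{fontenc}
\usepackage{times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\A}{{\mathcal A}}

\begin{document}
\title[Invariant valuations on quasi-concave functions]{A short proof of the characterization of invariant valuations on quasi-concave functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Colesanti and Lombardi which describes all continuous and rigid motion invariant valuations on quasi-concave functions on $\R^N$. The descriptions of the simple and of the monotone valuations follow as corollaries.
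\end{abstract}

\section{Introduction}

Let $X$ be a space of functions, and write $\vee$ and $\wedge$ for the point-wise maximum and minimum. A map $\mu:X\to\R$ is a {\em valuation} if
\begin{equation}\label{valuation}
\mu(f\vee g)+\mu(f\wedge g)=\mu(f)+\mu(g)
\end{equation}
whenever the four functions belong to $X$. The model for this notion is that of a valuation on convex bodies, and the model for classification results is Hadwiger's theorem \cite{Hadwiger}, which singles out the linear combinations of the intrinsic volumes $V_0,\dots,V_N$. Functional counterparts are known, among others, for $L^p$ spaces \cite{Tsang} and for definable functions \cite{BGW}; see \cite{LM} for a survey.

\medskip

This note concerns the space $\C^N$ of {\em quasi-concave} functions, that is, of those $f:\R^N\to[0,\infty)$ whose level sets
$$
L_t(f)=\{x\in\R^N\,:\,f(x)\ge t\},\quad t>0,
$$
are compact and convex (possibly empty). As in \cite{CL}, a valuation on $\C^N$ is required to vanish at the zero function. It is {\em invariant} if $\mu(f\circ T)=\mu(f)$ for all $f$ and all rigid motions $T$. It is {\em continuous} if $\mu(f_i)\to\mu(f)$ whenever $f_i$ is an increasing or a decreasing sequence in $\C^N$ with point-wise limit $f\in\C^N$.

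For $f\in\C^N$ and $k\in\{0,\dots,N\}$, let $S_k(f;\cdot)$ be the Radon measure on $(0,\infty)$ which is the distributional derivative of the increasing function $t\mapsto-V_k(L_t(f))$. The following is the main result of Colesanti and Lombardi \cite{CL}.

\begin{thm}\label{main}
A map $\mu:\C^N\to\R$ is an invariant and continuous valuation if and only if
\begin{equation}\label{representation}
\mu(f)=\sum_{k=0}^N\int_{(0,\infty)}\phi_k(t)\,dS_k(f;t)\quad\forall\,f\in\C^N,
\end{equation}
where $\phi_0,\dots,\phi_N$ are continuous on $[0,\infty)$, $\phi_0(0)=0$, and $\phi_1,\dots,\phi_N$ vanish on $[0,\delta]$ for some $\delta>0$. The functions $\phi_k$ are determined by $\mu$.
\end{thm}

The normalization $\phi_0(0)=0$, which in \cite{CL} is stated in Section 5, is forced by continuity at the zero function. Two further results of \cite{CL} will be obtained as consequences. Call $\mu$ {\em simple} if $\mu(f)=0$ whenever $f=0$ a.e., and {\em increasing} if $f\le g$ implies $\mu(f)\le\mu(g)$.

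\begin{thm}\label{simple}
The invariant, continuous and simple valuations on $\C^N$ are exactly the maps
$$
\mu(f)=\int_{(0,\infty)}\phi(t)\,dS_N(f;t)=\int_{\R^N}\phi(f(x))\,dx,
$$
with $\phi$ continuous on $[0,\infty)$ and zero on $[0,\delta]$ for some $\delta>0$.
\end{thm}

\begin{thm}\label{monotone}
The invariant, continuous and increasing valuations on $\C^N$ are exactly the maps
$$
\mu(f)=\sum_{k=0}^N\int_{(0,\infty)}V_k(L_t(f))\,d\nu_k(t),
$$
where $\nu_0,\dots,\nu_N$ are non-negative, non-atomic Radon measures on $[0,\infty)$, and $\nu_1,\dots,\nu_N$ are supported in $[\delta,\infty)$ for some $\delta>0$.
\end{thm}

We know of two earlier proofs of Theorem \ref{main}. The one in \cite{CL} establishes Theorem \ref{simple} first and continues by induction on the dimension. The one by Colesanti, Lombardi and Parapatits \cite{CLP} (see also \cite{Lombardi}) passes through a homogeneous decomposition and Klain functions, and takes the properties of the integrals in \eqref{representation} from \cite{CL}. Both need the volume theorem (Hadwiger's theorem for simple valuations, or Klain's variant of it) under a continuity assumption weaker than the classical one, and obtain it by going back into Klain's proof \cite{Klain}.

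The present proof quotes Hadwiger's theorem and Crofton's formula, both in their textbook form, and uses no result from \cite{CL} or \cite{CLP}. It rests on three observations.
\begin{itemize}
\item A translation invariant valuation on convex bodies which is continuous along decreasing sequences is continuous in the Hausdorff metric (Lemma \ref{automatic}). Hence Hadwiger's theorem applies as it stands and produces all the $\phi_k$ at once, with no induction, no decomposition and no separate study of simple valuations.
\item One telescoping series (Lemma \ref{series}) shows both that the $\phi_k$ determine $\mu$ and that $\phi_1,\dots,\phi_N$ vanish near the origin. The second point is the most laborious step of \cite{CL}; here it says that the terms of a convergent series tend to zero.
\item The $k$-th integral in \eqref{representation} is the integral of $\phi_k(\max_Ef)$ over the affine subspaces $E$ of codimension $k$ (Proposition \ref{integral}). Its continuity is then a case of dominated convergence. This replaces the study of exceptional levels and the weak convergence of measures in \cite{CL}.
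\end{itemize}

Several ingredients come from earlier work. Testing $\mu$ on multiples of characteristic functions and approximating by step functions is the starting point of \cite{CL}, where the telescoping identity appears for finitely many steps; Corollary \ref{uniqueness} is in \cite[Section 4]{CLP}. We know of no reference for Lemma \ref{automatic}, but it is close in spirit to McMullen's theorem that monotone translation invariant valuations are continuous (\cite[Theorem 8]{McMullen}, see also \cite[Section 4]{Leinster}), and the identity \eqref{segment} behind it is the simplest case of the classical polynomiality of such valuations. Formula \eqref{flats} is a weighted form of the Cauchy--Kubota formula of Bobkov, Colesanti and Fragal\`a \cite[Section 5]{BCF}.

\medskip

Sections \ref{preliminaries}, \ref{valuations} and \ref{integrals} contain the three observations, in this order. Theorem \ref{main} is proved in Section \ref{proof}, and Theorems \ref{simple} and \ref{monotone} in Section \ref{consequences}.

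\section{Notations and preliminaries}\label{preliminaries}

We write $e_1,\dots,e_N$ for the standard basis of $\R^N$, $B_r$ for the closed ball of radius $r$ about the origin, and $I_A$ for the characteristic function of a set $A$.

\subsection{Convex bodies}

Let $\K^N$ be the family of non-empty compact convex subsets of $\R^N$, with the Hausdorff metric $d$. A decreasing sequence in $\K^N$ converges to its intersection \cite[Section 1.8]{Schneider}. A map $\sigma:\K^N\to\R$ is a valuation if
$$
\sigma(K\cup L)+\sigma(K\cap L)=\sigma(K)+\sigma(L)
$$
whenever $K$, $L$ and $K\cup L$ are in $\K^N$. The intrinsic volume $V_k$ is an increasing, rigid motion invariant valuation, homogeneous of degree $k$, and $V_k(K)>0$ exactly when $\dim K\ge k$. We put $V_k(\varnothing)=0$. The two classical results that we need can be found in \cite[Theorem 6.4.14 and Section 4.4]{Schneider}.

\begin{thm}[Hadwiger]\label{Hadwiger}
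Every rigid motion invariant valuation on $\K^N$ which is continuous with respect to $d$ is a linear combination of $V_0,\dots,V_N$.
\end{thm}

\begin{thm}[Crofton formula]\label{Crofton}
Let $k\in\{0,\dots,N\}$ and let $\A_k$ be the space of affine subspaces of $\R^N$ of codimension $k$. There is a non-negative Borel measure $\lambda_k$ on $\A_k$ such that
$$
V_k(K)=\lambda_k(\{E\in\A_k\,:\,E\cap K\ne\varnothing\})\quad\forall\,K\in\K^N.
$$
\end{thm}

Here $\lambda_0$ is the unit mass at $E=\R^N$, and $\lambda_N$ is the Lebesgue measure on the points of $\R^N$.

\subsection{Continuity along decreasing sequences}

\begin{lemma}\label{automatic}
Let $\sigma$ be a translation invariant valuation on $\K^N$ such that $\sigma(K_i)\to\sigma(\bigcap_jK_j)$ for every decreasing sequence $K_i$ in $\K^N$. Then $\sigma$ is continuous with respect to $d$.
\end{lemma}

\begin{proof}
Let $K\in\K^N$, $v\in\R^N$, and let $J$ be the segment $[-v,v]$. The bodies $K+[-2v,0]$ and $K+[0,2v]$ are translates of $K+J$. Their union is $K+2J$. Their intersection is $K$, because a point of both lies on a segment with endpoints in $K$. Hence
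\begin{equation}\label{segment}
\sigma(K)=2\sigma(K+J)-\sigma(K+2J).
\end{equation}
Applying this in turn with $v=\epsilon e_1,\dots,\epsilon e_N$, where $\epsilon>0$, we get
\begin{equation}\label{boxes}
\sigma(K)=\sum_{a\in\{1,2\}^N}c_a\,\sigma(K+\epsilon Q_a),\qquad Q_a=\prod_{j=1}^N[-a_j,a_j].
\end{equation}
The coefficients $c_a$ do not depend on $K$ or $\epsilon$, and their sum is $(2-1)^N=1$.

Now let $K_i\to K$ in $\K^N$. To prove that $\sigma(K_i)\to\sigma(K)$ we may assume that $d(K_i,K_{i+1})\le2^{-i-1}$ for all $i$, since every subsequence has a further subsequence with this property. As $B_1\subset Q_a$,
$$
K_{i+1}+2^{-i-1}Q_a\subset K_i+2^{-i-1}B_1+2^{-i-1}Q_a\subset K_i+2^{-i}Q_a.
$$
So, for each $a$, the sequence $K_i+2^{-i}Q_a$ is decreasing, and its limit is $K$. By \eqref{boxes} and the hypothesis,
$$
\sigma(K_i)=\sum_ac_a\,\sigma(K_i+2^{-i}Q_a)\longrightarrow\sum_ac_a\,\sigma(K)=\sigma(K).\qedhere
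$$
\end{proof}

\section{Valuations on $\C^N$}\label{valuations}

A function $f\in\C^N$ is upper semi-continuous, and $L_t(f)$ is compact for $t>0$. Therefore $f$ attains a maximum on every non-empty closed set; in particular it is bounded.

\begin{lemma}\label{series}
Let $t_1>t_2>\cdots$ tend to $0$, let $K_1\subset K_2\subset\cdots$ be in $\K^N$, and put $K_0=\varnothing$. Then
\begin{equation}\label{staircase}
f=\sup_{j\ge1}\,t_jI_{K_j}
\end{equation}
belongs to $\C^N$. For every continuous valuation $\mu$ on $\C^N$, the series below converges and
\begin{equation}\label{telescope}
\mu(f)=\sum_{j=1}^\infty\big[\mu(t_jI_{K_j})-\mu(t_jI_{K_{j-1}})\big].
\end{equation}
\end{lemma}

\begin{proof}
Put $f_0=0$ and $f_m=\max_{j\le m}t_jI_{K_j}$. At positive levels, each level set of $f$ or of $f_m$ is one of the $K_j$, $j\ge0$, so these functions are in $\C^N$. We have
$$
f_{m-1}\vee t_mI_{K_m}=f_m,\qquad f_{m-1}\wedge t_mI_{K_m}=t_mI_{K_{m-1}}.
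$$
By \eqref{valuation}, the $m$-th term of the series is $\mu(f_m)-\mu(f_{m-1})$. The $m$-th partial sum is thus $\mu(f_m)$, which tends to $\mu(f)$ because $f_m$ increases to $f$.
\end{proof}

\begin{corollary}\label{uniqueness}
If a continuous valuation $\mu$ on $\C^N$ satisfies $\mu(tI_K)=0$ for all $t>0$ and $K\in\K^N$, then $\mu\equiv0$.
\end{corollary}

\begin{proof}
Given $f\in\C^N$, the functions $g_i=2^{-i}\lfloor2^if\rfloor$ increase to $f$. Each $g_i$ takes finitely many values, and $L_t(g_i)=L_s(f)$ for $t>0$, with $s=2^{-i}\lceil2^it\rceil$. So $g_i$ is either zero or of the form \eqref{staircase}, with $K_j$ eventually constant. By \eqref{telescope}, $\mu(g_i)=0$, and continuity gives $\mu(f)=0$.
\end{proof}

\section{Integral valuations}\label{integrals}

For $f\in\C^N$ and an affine subspace $E$, let $M_E(f)=\max_Ef$.

\begin{proposition}\label{integral}
Let $k\in\{0,\dots,N\}$ and let $\phi$ be continuous on $[0,\infty)$ with $\phi(0)=0$. If $k\ge1$, assume that $\phi$ vanishes on $[0,\delta]$ for some $\delta>0$. Then, for every $f\in\C^N$,
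\begin{equation}\label{flats}
\mu_{k,\phi}(f):=\int_{(0,\infty)}\phi(t)\,dS_k(f;t)=\int_{\A_k}\phi(M_E(f))\,d\lambda_k(E),
\end{equation}
and both integrals converge absolutely. The map $\mu_{k,\phi}$ is an invariant and continuous valuation, and $\mu_{k,\phi}(tI_K)=\phi(t)V_k(K)$ for $t\ge0$ and $K\in\K^N$.
\end{proposition}

\begin{proof}
For $t>0$, we have $M_E(f)\ge t$ exactly when $E$ meets $L_t(f)$. So $E\mapsto M_E(f)$ is Borel measurable and, by Theorem \ref{Crofton}, the image of $\lambda_k$ under this map gives mass $V_k(L_t(f))$ to $[t,\infty)$. The restriction of the image measure to $(0,\infty)$ is therefore $S_k(f;\cdot)$, and
\begin{equation}\label{tails}
S_k(f;[t,\infty))=V_k(L_t(f))\quad\forall\,t>0.
\end{equation}
Since $\phi(0)=0$, \eqref{flats} is a change of variables, once we know that the last integral converges absolutely.

Fix $g\in\C^N$ and let $f\le g$. Then $|\phi(M_E(f))|$ is at most the maximum of $|\phi|$ on $[0,\max g]$. If $k\ge1$, it is zero unless $E$ meets $L_\delta(g)$, and such $E$ form a set of finite measure $V_k(L_\delta(g))$. If $k=0$, the measure $\lambda_0$ is itself finite. Hence one integrable function of $E$ dominates $|\phi(M_E(f))|$ for all $f\le g$. Taking $g=f$ gives absolute convergence.

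Next, let $f_i$ be a monotone sequence in $\C^N$ converging point-wise to $f\in\C^N$. We claim that $M_E(f_i)\to M_E(f)$ for every $E$. For increasing sequences this is an exchange of two suprema. For decreasing ones, $t=\lim_iM_E(f_i)$ is at least $M_E(f)$; and if $t>0$, the nested non-empty compact sets $E\cap L_t(f_i)$ have a common point, at which $f\ge t$. This proves the claim. Dominated convergence, with $g=f$ or $g=f_1$ respectively, gives $\mu_{k,\phi}(f_i)\to\mu_{k,\phi}(f)$.

Finally, $L_t$ turns $\vee$ and $\wedge$ into $\cup$ and $\cap$, and $V_k$ is an invariant valuation. So \eqref{tails} shows that $f\mapsto S_k(f;\cdot)$ is invariant and satisfies \eqref{valuation}, and the same follows for $\mu_{k,\phi}$. It also shows that $S_k(0;\cdot)=0$ and that, for $t>0$, $S_k(tI_K;\cdot)$ is a point mass of weight $V_k(K)$ at $t$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

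Proposition \ref{integral} gives the ``if'' part. Conversely, let $\mu$ be an invariant and continuous valuation on $\C^N$.

\medskip

\noindent{\bf Step 1.} For $t\ge0$, the map $K\mapsto\mu(tI_K)$ is a rigid motion invariant valuation on $\K^N$. If $K_i$ decreases to $K$, then $tI_{K_i}$ decreases point-wise to $tI_K$, so this valuation satisfies the hypothesis of Lemma \ref{automatic}. By that lemma and Theorem \ref{Hadwiger}, there are numbers $\phi_k(t)$ such that
\begin{equation}\label{coefficients}
\mu(tI_K)=\sum_{k=0}^N\phi_k(t)V_k(K)\quad\forall\,K\in\K^N.
\end{equation}
In particular
$$
p_t(r):=\mu(tI_{B_r})=\sum_{k=0}^N\phi_k(t)V_k(B_1)\,r^k
$$
is a polynomial in $r>0$. By interpolation, $\phi_k(t)$ is a linear combination of $p_t(1),\dots,p_t(N+1)$ with coefficients independent of $t$. For fixed $r$, the function $t\mapsto p_t(r)$ vanishes at $0$ and is continuous along monotone sequences, hence continuous. So each $\phi_k$ is continuous on $[0,\infty)$ and $\phi_k(0)=0$.

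\medskip

\noindent{\bf Step 2.} Suppose that there is no $\delta>0$ such that $\phi_1,\dots,\phi_N$ all vanish on $[0,\delta]$. Then there are levels $t_1>t_2>\cdots$, tending to $0$, for which the polynomials $p_{t_j}$ are non-constant, and so unbounded as $r\to\infty$. We can therefore choose radii $0<r_1<r_2<\cdots$, one after the other, with
$$
|p_{t_j}(r_j)-p_{t_j}(r_{j-1})|\ge1\quad\forall\,j\ge2.
$$
For $K_j=B_{r_j}$ these differences are the terms of the convergent series \eqref{telescope}, a contradiction.

\medskip

\noindent{\bf Step 3.} By Steps 1 and 2, Proposition \ref{integral} applies to every $\phi_k$. Thus $\mu-\sum_k\mu_{k,\phi_k}$ is a continuous valuation, and by \eqref{coefficients} it vanishes at every $tI_K$. By Corollary \ref{uniqueness} it is zero, which is \eqref{representation}. Any representation \eqref{representation} implies \eqref{coefficients}, so the interpolation in Step 1 gives the uniqueness of the $\phi_k$.\qed

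\begin{remark}
As noted in \cite{CL}, for $k\ge1$ the mere integrability of $\phi\in C([0,\infty))$ with respect to every $S_k(f;\cdot)$ forces $\phi$ to vanish near $0$. The construction of Step 2 shows this as well. If $t_j$ decreases strictly to $0$ and $\phi(t_j)\ne0$, take $f=\sup_jt_jI_{B_{r_j}}$. For $j\ge2$, \eqref{tails} gives $S_k(f;\{t_j\})=V_k(B_1)(r_j^k-r_{j-1}^k)$, and we can choose $r_j$ so that this exceeds $1/|\phi(t_j)|$. Then $\phi$ is not integrable with respect to $S_k(f;\cdot)$.
\end{remark}

\section{Simple and monotone valuations}\label{consequences}

Let $\mu$ be given by \eqref{representation} and let $D_k$ be a $k$-dimensional ball (a point if $k=0$). Then $V_k(D_k)>0$ and, by \eqref{coefficients},
\begin{equation}\label{discs}
\mu(tI_{rD_k})=\sum_{j=0}^k\phi_j(t)V_j(D_k)\,r^j\quad\forall\,t\ge0,\ r>0.
\end{equation}

\subsection{Proof of Theorem \ref{simple}}

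If $\mu$ is simple, the polynomial \eqref{discs} is zero for $k=N-1$, so $\phi_0=\dots=\phi_{N-1}=0$ and $\mu=\mu_{N,\phi_N}$. The equality of the two integrals in the statement is \eqref{flats} for $k=N$. Conversely, $\mu_{N,\phi}$ is an invariant and continuous valuation by Proposition \ref{integral}, and the integral over $\R^N$ shows that it is simple.\qed

\subsection{Proof of Theorem \ref{monotone}}

If $\mu$ is increasing we observe, following \cite{CL}, that by \eqref{discs}
$$
\phi_k(t)=\lim_{r\to\infty}\frac{\mu(tI_{rD_k})}{r^kV_k(D_k)}
$$
is increasing in $t$. Being continuous and zero at $0$, it has the form $\phi_k(t)=\nu_k((0,t])$ for a non-atomic Radon measure $\nu_k$ on $[0,\infty)$. For $k\ge1$ this measure is supported in $[\delta,\infty)$. By Tonelli's theorem and \eqref{tails},
$$
\int_{(0,\infty)}\phi_k(t)\,dS_k(f;t)=\int_{(0,\infty)}V_k(L_t(f))\,d\nu_k(t),
$$
which gives the required formula. Conversely, given measures $\nu_k$ as in the statement, the functions $\phi_k(t)=\nu_k((0,t])$ satisfy the conditions of Theorem \ref{main}. The last identity still holds, and its right-hand side is increasing in $f$.\qed

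\begin{thebibliography}{99}

\bibitem{BGW} Y. Baryshnikov, R. Ghrist, M. Wright, {\em Hadwiger's theorem for definable functions}, Adv. Math. 245 (2013), 573--586.

\bibitem{BCF} S. G. Bobkov, A. Colesanti, I. Fragal\`a, {\em Quermassintegrals of quasi-concave functions and generalized Pr\'ekopa--Leindler inequalities}, Manuscripta Math. 143 (2014), 131--169; arXiv:1210.6364.

\bibitem{CL} A. Colesanti, N. Lombardi, {\em Valuations on the space of quasi-concave functions}, in: Geometric Aspects of Functional Analysis, Lecture Notes in Math. 2169, Springer, 2017, 71--105; arXiv:1512.00231.

\bibitem{CLP} A. Colesanti, N. Lombardi, L. Parapatits, {\em Translation invariant valuations on quasi-concave functions}, Studia Math. 243 (2018), 79--99; arXiv:1703.06867.

\bibitem{Hadwiger} H. Hadwiger, {\em Vorlesungen \"uber Inhalt, Oberfl\"ache und Isoperimetrie}, Springer, 1957.

\bibitem{Klain} D. A. Klain, {\em A short proof of Hadwiger's characterization theorem}, Mathematika 42 (1995), 329--339.

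\bibitem{Leinster} T. Leinster, {\em Integral geometry for the $1$-norm}, Adv. in Appl. Math. 49 (2012), 81--96; arXiv:1012.5881.

\bibitem{Lombardi} N. Lombardi, {\em Theory of valuations on the space of quasi-concave functions}, PhD thesis, Universit\`a degli Studi di Firenze.

\bibitem{LM} M. Ludwig, F. Mussnig, {\em Valuations on convex bodies and functions}, arXiv:2302.00416.

\bibitem{McMullen} P. McMullen, {\em Valuations and Euler-type relations on certain classes of convex polytopes}, Proc. London Math. Soc. (3) 35 (1977), 113--135.

\bibitem{Schneider} R. Schneider, {\em Convex bodies: the Brunn--Minkowski theory}, second expanded edition, Cambridge University Press, 2014.

\bibitem{Tsang} A. Tsang, {\em Valuations on $L^p$-spaces}, Int. Math. Res. Not. 2010, no. 20, 3993--4023.

\end{thebibliography}

\end{document}
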